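\documentclass{article}
\usepackage{amsmath, amssymb, latexsym}
\title{A Short Proof of Frohmader's Theorem on Tur\'{a}n's (3, 4)-Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{construction}[theorem]{Construction}

\def\proof{\smallskip\noindent {\it Proof: \ }}
\def\endproof{\hfill\ensuremath{\square}\medskip}

\begin{document}

\maketitle

\begin{abstract}
Frohmader showed that the bound in Tur\'{a}n's (3, 4)-conjecture is attained by at least ${1 \over 2}6^{k-1}$ non-isomorphic complexes on $3k+1$ vertices, and by at least $6^{k-1}$ on $3k+2$ vertices. We give a short proof, in which one test on at most five vertices reduces the question of isomorphism to a comparison of score lists of tripartite tournaments.
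\end{abstract}

\section{Introduction}

A problem of Tur\'{a}n \cite{turan} from 1941 asks how many triples can be chosen from $n$ points without choosing all four triples on some four points. As in \cite{frohmader}, we view the chosen triples as the triangles of a simplicial complex containing every edge, and call the other triples \textit{missing}. Tur\'{a}n \cite{turanconj} proposed the following answer.

\begin{conjecture} \label{conj}
If all minimal non-faces of a two-dimensional simplicial complex on $n$ vertices have size three, then its number of triangles does not exceed
$$\left\{
\begin{array}{lcl}
{5 \over 2} k^3 - {3 \over 2} k^2 & \textup{for} & n = 3k, \\[2pt]
{5 \over 2} k^3 + k^2 - {1 \over 2} k & \textup{for} & n = 3k+1, \\[2pt]
{5 \over 2} k^3 + {7 \over 2} k^2 + k & \textup{for} & n = 3k+2.
\end{array}
\right.$$
\end{conjecture}

The conjecture predicts a limiting triangle density of ${5 \over 9}$. Chung and Lu \cite{chunglu} bounded this density by $(3+\sqrt{17})/12 \approx .5936$, and recent work of Jeong, Park, Im, Lee, and Yang \cite{jeong} brings it below $.5578$.

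Many different complexes attain the conjectured bound. Tur\'{a}n gave one for each $n$. For $n = 3k$, Brown \cite{brown} found $k-1$ and Kostochka \cite{kostochka} found $2^{k-2}$. Fon-der-Flaass \cite{fdf} showed that all of these arise from oriented graphs by a single rule; see Razborov \cite{razborov} for an account. Frohmader \cite{frohmader} treated the other two residues.

\begin{theorem}[Frohmader] \label{main}
Let $n = 3k+r$, where $k \geq 1$ and $r \in \{1, 2\}$. At least ${r \over 2}6^{k-1}$ pairwise non-isomorphic complexes on $n$ vertices satisfy the hypotheses of Conjecture~\ref{conj} and attain its bound.
\end{theorem}

The hard part is to tell the complexes apart. The proof in \cite{frohmader}, the only one we know of, does this through thirteen lemmas. It classifies the large triangle-free vertex sets, derives four further invariants from them, and deals separately with two exceptional families and with $k = 2$. The proof below needs no such classification and has no exceptional families. It is self-contained and uses no computer calculation.

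We borrow several ideas. The passage from oriented graphs to complexes is Fon-der-Flaass's rule. From Frohmader, who builds on Kostochka, we take the construction in rows of three vertices with six choices per row, and the plan of locating the last row up to interchangeable vertices. What is new is a local test that locates this row, and the way the row is then used. The triples meeting it record the entire oriented graph on the other vertices, so we need no induction on complexes.

Section~2 builds the complexes, counts their triangles, and counts the oriented graphs behind them. Section~3 recovers the oriented graph from the complex and proves Theorem~\ref{main}. Section~4 relates the argument to the earlier constructions.

\section{The construction}

A \textit{tripartite tournament} is an oriented graph with numbered, possibly empty parts $P_0, P_1, P_2$, which has no arc inside a part and exactly one arc between any two vertices in different parts. We read $x \to y$ as ``$x$ beats $y$''. The letters $i, j, l$ always stand for $0, 1, 2$ in some order.

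\begin{definition}
\textup{A tripartite tournament has \textit{level $m$} if}
\begin{enumerate}
\item \textup{every part has $m$ or $m+1$ vertices;}
\item \textup{every vertex beats $m$ or $m+1$ vertices; and}
\item \textup{no directed cycle lies within the union of two parts.}
\end{enumerate}
\end{definition}

\begin{construction}[Fon-der-Flaass] \label{rule}
\textup{For a tripartite tournament $D$, let $\Delta(D)$ be the complex of dimension at most two on the vertices of $D$ that contains every edge, and in which a triple is missing exactly when it lies in one part or one of its vertices beats the other two.}
\end{construction}

\begin{lemma} \label{attain}
If $D$ has level $k \geq 1$ and $n = 3k+r$ vertices, $0 \leq r \leq 2$, then $\Delta(D)$ satisfies the hypotheses of Conjecture~\ref{conj} and attains its bound.
\end{lemma}

\proof Suppose that some four vertices contain no missing triple. No three of them share a part, so they span five arcs if they meet three parts, and four arcs otherwise. Each beats at most one of the others. Hence they lie in two parts and each beats exactly one of the others, which gives a forbidden cycle. So all minimal non-faces have size three.

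Exactly $r$ parts have size $k+1$, so $D$ has $3k^2 + 2rk + {r \choose 2}$ arcs. Subtracting $nk$, we see that $s = rk + {r \choose 2}$ vertices beat $k+1$ others, while the rest beat $k$. In any triple, at most one vertex beats the other two. The number of missing triples is therefore
$$3{k \choose 3} + r{k \choose 2} + n{k \choose 2} + sk.$$
For $r = 0, 1, 2$ this equals $k(k-1)(2k-1)$, $k^2(2k-1)$, and $k^2(2k+1)$, respectively. Subtracting from ${n \choose 3}$ gives the bound. \endproof

We now produce many tripartite tournaments of each level.

\begin{construction} \label{row}
\textup{Let $D$ have level $m$. To \textit{add a row} to $D$, choose a tournament $\tau$ on $\{0, 1, 2\}$, and for each arc $pq$ of $\tau$ add a new vertex $v_{pq}$ to $P_p$. Write $P_p^+$ for the enlarged parts. Let $v_{pq}$ beat all of $P_q^+$ and be beaten by all old vertices of the third part. We allow two kinds of rows.}
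\begin{enumerate}
\item \textup{In a \textit{cyclic row}, $\tau$ is a directed triangle. The rule above then specifies every arc.}
\item \textup{In a \textit{transitive row}, $\tau$ has arcs $ij$, $jl$, $il$, and we require $|P_i| < |P_l|$. The only arc left unspecified is the one between $v_{il}$ and $v_{jl}$. This \textit{free arc} may be given either direction.}
\end{enumerate}
\textup{Call the result $D^+$.}
\end{construction}

If 3 does not divide the number of vertices, then exactly two ordered pairs $(i, l)$ have $|P_i| < |P_l|$, so there are $2 + 2 \cdot 2 = 6$ possible rows. Note that an old vertex of $P_i$ beats exactly one new vertex, namely whichever of $v_{jl}$ and $v_{lj}$ is present.

\begin{lemma} \label{level}
$D^+$ has level $m+1$.
\end{lemma}

\proof A cyclic row adds one vertex to each part. A transitive row adds two to $P_i$, one to $P_j$, and none to $P_l$, where $|P_i| = m$ and $|P_l| = m+1$. In both cases the enlarged parts have size $m+1$ or $m+2$.

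Each old vertex beats one more vertex than before. A new vertex $v_{pq}$ beats $|P_q^+|$ vertices, plus one if it is the tail of the free arc. In that case $q = l$ and $|P_q^+| = m+1$. So every vertex beats $m+1$ or $m+2$ vertices.

Finally, let $pq$ be an arc of $\tau$. Within $P_p^+ \cup P_q^+$, nothing beats $v_{pq}$, and the other new vertices beat no old ones. A directed cycle there would thus avoid $v_{pq}$ and be entirely old or entirely new. The first is excluded by hypothesis, and the second because only two new vertices remain. \endproof

\begin{definition}
\textup{The \textit{score} of a vertex records the index of its part and how many vertices it beats in each of the three parts. The \textit{score list} of a tripartite tournament is the multiset of its scores.}
\end{definition}

\begin{lemma} \label{count}
For $m \geq 0$ and $r \in \{1, 2\}$, the tripartite tournaments of level $m$ on $3m+r$ vertices have at least $3r \cdot 6^m$ different score lists.
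\end{lemma}

\proof For $m = 0$, take a single vertex in any of the three parts, or a single arc from any part to any other. It now suffices to show that the score list of $D^+$ determines both the added row and the score list of $D$.

The list gives the part sizes. It also gives $\tau$, because $pq$ is an arc of $\tau$ exactly when some vertex of $P_p^+$ beats all of $P_q^+$. Indeed, $v_{pq}$ is such a vertex, whereas $v_{qp}$ would prevent there being one. For a transitive row, the list gives the free arc too. If $v_{jl} \to v_{il}$, then $v_{il}$ beats nothing in $P_j^+$, while if $v_{il} \to v_{jl}$, then every vertex of $P_i^+$ beats $v_{jl} \in P_j^+$.

The row and the part sizes determine the scores of the three new vertices, which we delete from the list. Each remaining vertex beats exactly one new vertex, whose part is determined by $\tau$ and the part of the old vertex. Subtracting these contributions leaves the score list of $D$. \endproof

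\section{Recovering the tournament}

In this section, $D$ has level at least 1, so its parts $P_0, P_1, P_2$ are nonempty. Add a cyclic row to $D$ and put $C(D) = \Delta(D^+)$. Let $t_i$ be the new vertex that is beaten by $P_i$, and set
$$T = \{t_0, t_1, t_2\}, \qquad K_i = P_i \cup \{t_j, t_l\}.$$
Our aim is to find $T$ inside $C(D)$ and read off $D$ from it.

\begin{lemma} \label{triples}
A triple that meets $T$ is missing from $C(D)$ exactly when it lies in some $K_i$, or has the form $t_ixy$ with $x \in P_i$ and $x \to y$ in $D$. In particular, all triples in $K_i$ are missing, and both cyclic rows give the same complex.
\end{lemma}

\proof Fix $i$, and name $j$ and $l$ so that $\tau$ has arcs $ij$, $jl$, $li$. Then $t_l \in P_i^+$, $t_i \in P_j^+$, and $t_j \in P_l^+$. We have $t_l \to t_i \to t_j \to t_l$, so $T$ is not missing. If $x \in P_i$, then $t_j \to x \to t_i$, and $xt_jt_l$ is the only missing triple made of $x$ and two vertices of $T$.

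Now let $x$ and $y$ be vertices of $D$. The vertex $t_i$ shares a part with $P_j$, beats $P_l$, and is beaten by $P_i$. So if $x \in P_i$, then $t_ixy$ is missing exactly when $x \to y$. If neither $x$ nor $y$ is in $P_i$, then it is missing exactly when both are in $P_j$ or both are in $P_l$. \endproof

\begin{definition}
\textup{A \textit{zigzag at} a vertex $v$ of a complex is a sequence of vertices $a, b, c, d$, with $a = d$ allowed, such that $vab$, $vbc$, $vcd$ are missing triples and $abc$, $bcd$ are triangles. Two vertices are \textit{twins} if they are equal or if exchanging them is an automorphism of the complex.}
\end{definition}

Being twins is an equivalence relation, and isomorphisms preserve both twins and zigzags.

\begin{lemma} \label{zigzag}
There is no zigzag at a vertex of $T$. Conversely, every vertex of $C(D)$ with no zigzag is a twin of a vertex of $T$.
\end{lemma}

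\proof Suppose that $a, b, c, d$ is a zigzag at $t_i$. We apply Lemma~\ref{triples} throughout. If $b \in P_i$, then $b$ beats both $a$ and $c$, although $abc$ is a triangle. So $b \notin P_i$, and likewise $c \notin P_i$. As $t_ibc$ is missing, $b$ and $c$ lie in a common $K_j$ with $j \neq i$. Since $abc$ is a triangle, $a \notin K_j$, and since $t_iab$ is missing, $a \in P_i$ and $a \to b$ in $D$. In the same way, $d \in P_i$ and $d \to c$ in $D$. Thus $b, c \in P_j$. Neither $a$ nor $d$ beats both $b$ and $c$, so
$$a \to b \to d \to c \to a$$
is a forbidden cycle in $P_i \cup P_j$.

For the converse, let $v \in P_i$ have no zigzag. If $v$ beats some $b \in P_j$ and some $c \in P_l$, then $t_i, b, c, t_i$ is a zigzag at $v$. If $v$ is beaten by some $a \in P_j$ and some $d \in P_l$, then $a, t_j, t_l, d$ is a zigzag at $v$. As neither happens, $v$ beats all of one part, say $P_j$, and is beaten by all of the other. We may form $C(D)$ using the cyclic row with arc $ij$. Then $v$ and $t_l$ both lie in $P_i^+$, and each beats exactly the vertices of $P_j^+$. Exchanging them is an automorphism of $D^+$, and hence of $C(D)$. \endproof

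\begin{lemma} \label{recover}
If $C(D)$ and $C(D')$ are isomorphic, then $D$ and $D'$ have the same score list after the parts of $D'$ are suitably renumbered.
\end{lemma}

\proof No two vertices $t_i$ and $t_j$ of $T$ are twins, since for $x \in P_i$ the triple $xt_jt_l$ is missing and $xt_it_l$ is not. By Lemma~\ref{zigzag}, an isomorphism from $C(D)$ to $C(D')$ therefore sends $t_0, t_1, t_2$ to twins of three different vertices of $T'$, the added row of $D'$. After exchanging twins and renumbering the parts of $D'$, we may assume that it sends each $t_i$ to $t_i'$.

By Lemma~\ref{triples}, $P_i$ consists of the vertices $x$ for which $xt_jt_l$ is missing. Moreover, $x \in P_i$ beats a vertex $y$ of $D$ exactly when $t_ixy$ is missing. The same holds for $D'$, so the isomorphism carries the parts and arcs of $D$ to those of $D'$. \endproof

\smallskip\noindent {\it Proof of Theorem~\ref{main}: \ } By Lemma~\ref{count}, there are $3r \cdot 6^{k-1}$ tripartite tournaments $D$ of level $k-1$ on $n-3$ vertices with different score lists. Add a cyclic row to each. By Lemmas~\ref{level} and~\ref{attain}, the resulting complexes satisfy the hypotheses of Conjecture~\ref{conj} and attain its bound. For $k = 1$, one such complex is all that is claimed. For $k \geq 2$, Lemma~\ref{recover} shows that an isomorphism class contains at most $3! = 6$ of them, so there are at least ${r \over 2}6^{k-1}$ classes. \endproof

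\section{Concluding remarks}

The same argument gives Kostochka's bound for $n = 3k$ with $k \geq 2$. Start with no vertices and add $k-1$ cyclic rows. By the proof of Lemma~\ref{count}, this produces $2^{k-1}$ different score lists. Each is unchanged by a cyclic renumbering of the parts, so Lemma~\ref{recover} now loses only a factor of 2, leaving $2^{k-2}$ isomorphism classes.

We do not claim any new complexes. To compare ours with those of \cite{frohmader}, draw each added row below the previous one, put $v_{pq}$ in the column indexed by the third element of $\{0, 1, 2\}$, and color it according to whether $q \equiv p+1$ or $q \equiv p-1 \pmod 3$. The parts then correspond to Frohmader's color sets, and $T$ to his bottom row. The free arc corresponds to his choice of which of two vertices in a row is higher. None of this is used in the proof.

Finally, Section~3 uses nothing about $D$ except that its parts are nonempty and that no directed cycle lies within two of them. Any such tripartite tournament, whatever its part sizes and scores, is therefore determined up to isomorphism by the complex obtained after adding one cyclic row.

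\end{document}
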